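\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\underline{x}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Real rational curves and Welschinger invariants of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N10, 14P25; Secondary 14N35, 14J45}
\keywords{Real enumerative geometry, Welschinger invariants, cubic threefolds}

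\begin{abstract}
We determine the deformation classes of real cubic threefolds, and the degrees $d$, for which $d$ generic real points always lie on a real rational curve of degree $d$. This happens for exactly one of the nine classes, and there for every $d\ne3$. We compute the corresponding Welschinger invariants in all degrees.
\end{abstract}
\maketitle

When finitely many complex rational curves pass through a generic collection of real points, must one of them be real? In the plane the answer is positive in every degree, as Itenberg, Kharlamov and Shustin \cite{IKS} showed using Welschinger's signed count \cite{Wel1}. In $\CP^3$ it is positive in odd degree and negative in even degree, see \cite{BM,Kol}. The signed counts of $\CP^3$ and of other del Pezzo threefolds of degree at least $6$ have been computed in \cite{BG,CZ1,Ngu}. All these varieties are rational.

In this paper we answer the question for cubic threefolds, where a rational curve of degree $d$ can be required to pass through $d$ points. The complex curves were counted by Zahariuc \cite{Zah}, and the real lines are well understood \cite{FK2}. We know of no earlier result on the real question in arbitrary degree.\\

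Krasnov \cite{Kra1} proved that smooth real cubics in $\CP^4$ form nine deformation classes. View $\CP^4$ as the space of traceless symmetric $3\times3$ matrices, and consider the cubic
$$X_0=\{\det A=0\}.$$
It is singular, but not at any real point. We will see that all smooth real cubics close to $X_0$ belong to a single deformation class, which we denote by $\CC$.

\begin{thmintro}\label{thm:main}
Let $\mathcal D$ be a deformation class of smooth real cubic threefolds and $d$ a positive integer. The following are equivalent:
\begin{enumerate}
\item for every $X\in\mathcal D$, every generic configuration of $d$ points in $\R X$ lies on a real rational curve of degree $d$ in $X$;
\item $\mathcal D=\CC$ and $d\ne3$.
\end{enumerate}
When these conditions hold, there are at least $2^{\lfloor (d+3)/2\rfloor}$ such curves.
\end{thmintro}

Generic means outside a proper Zariski closed subset. The existence statement comes from the following computation of the Welschinger invariants $W_d(X,\s)$, which depend on a spin structure $\s$ on $\R X$. Put $\theta=w\frac{d}{dw}$, let $U(w)$ be the solution of
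\begin{equation}\label{equ:ode}
16w^2(\theta+1)^3U=3\theta(9\theta^2-1)U,\qquad U(1)=0,\quad U'(1)=1,\quad U''(1)=0,
\end{equation}
and expand its inverse function as
$$w(u)=\sum_{d\ge1}a_d\frac{u^{d-1}}{(d-1)!}.$$

\begin{thmintro}\label{thm:formula}
Let $X$ be a smooth real cubic threefold with connected real part. If $X\notin\CC$, then $W_d(X,\s)=0$ for all $d$ and $\s$. If $X\in\CC$, then there is a spin structure $\s$ such that
$$|W_d(X,\s)|=4|a_d|\qquad\text{for all }d\ge1.$$
\end{thmintro}

We place the $d$ points on a plane section $E$ of $X$. This forces every curve into a cubic surface of the pencil with base locus $E$, and an equation in the Picard group of $E$ tells which surfaces occur. The idea is due to Koll\'ar \cite{Kol}, who used it in $\CP^3$ to find configurations with no real curve, and it was carried over to complex del Pezzo threefolds in \cite{Zah}. For transversality and for the comparison of signs we adapt the arguments given by Brugall\'e and Georgieva \cite{BG} for quadrics. The main new ingredient is a real pencil on the cubics near $X_0$ whose real members are all smooth, and along which the real lines wind around $\R E$. It turns $W_d$ into a weighted sum of Welschinger invariants of a single cubic surface. We evaluate this sum with Solomon's relations, as Finashin and Kharlamov \cite{FK3} did for other weighted sums.\\

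Section \ref{sec:welsch} collects what we need about Welschinger invariants. In Section \ref{sec:pencil} we study curves through points of a plane section. Section \ref{sec:real} deals with the geometry of real cubics, first those with a convex point and then those close to $X_0$. Both theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:comments} contains numerical values and a growth estimate.

\section{Welschinger invariants}\label{sec:welsch}

\subsection{Welschinger invariants of cubic threefolds}\label{sec:w3}
Let $L$ be an oriented $3$-manifold with a spin structure $\s$. A \emph{band} along an immersed loop $\gamma$ is a line subbundle $\beta$ of its normal bundle. An orientable band gives a loop of frames, which may or may not lift to the spin bundle. Recording this defines a regular homotopy invariant $q(\beta)\in\{0,2\}\subset\Z/4$, normalised to vanish on a small untwisted circle. It extends to all bands by the rule that a right-handed half twist adds $1$. Changing $\s$ by $\alpha\in H^1(L;\Z/2)$ adds $2\alpha([\gamma])$.

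A closed surface $S\subset L$ inherits a function $q_S:H_1(S;\Z/2)\to\Z/4$ with
$$q_S(a+b)=q_S(a)+q_S(b)+2\,a\cdot b .$$
If $\gamma\subset S$ has $n$ transverse double points and $\beta$ is the band tangent to $S$, then
\begin{equation}\label{equ:quad}
q(\beta)=q_S([\gamma])+2n.
\end{equation}
We refer to \cite{Pin,KT} for these facts.\\

Let $X$ be a smooth real cubic threefold with $\R X$ connected. Since $-K_X=\OO(2)$, the manifold $\R X$ is orientable. We fix an orientation and a spin structure $\s$. An immersion $f:\CP^1\to X$ of degree $d$ is \emph{balanced} if its normal bundle $\N$ is isomorphic to $\OO(d-1)^{\oplus2}$. If $f$ is real and balanced, let $\beta_0$ be the real part of a real subbundle $\OO(d-1)\subset\N$, and put
$$\operatorname{sp}(f)=i^{\,q(\beta_0)-d+1}\in\{\pm1\}.$$
Up to a sign depending only on $d$, this is the spinor state of \cite{Wel2,Wel3}.

Call a configuration $\x$ of $d$ distinct points \emph{regular} if every genus $0$ stable map of degree $d$ whose image contains $\x$ is a balanced immersion of $\CP^1$. This condition is Zariski open, and Propositions \ref{prop:generic} and \ref{prop:balanced} will show that it is non-empty. For a regular configuration of real points, set
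$$W_d(X,\s)=\sum_f\operatorname{sp}(f),$$
the sum being over the real rational curves of degree $d$ through $\x$.

By Welschinger's theorem for strongly semipositive symplectic six-manifolds \cite{Wel3} (see also \cite{Sol}), this integer is independent of $\x$ and invariant under real deformations of $X$. That theorem is stated for generic almost complex structures. It applies here because a balanced immersion is a transverse solution, so the count at a regular configuration survives a small perturbation.

\subsection{Welschinger invariants of cubic surfaces}\label{sec:w2}
Let $\Sigma$ be a smooth real cubic surface with hyperplane class $h$, and let $\Lambda\subset\Pic(\Sigma)$ be the group of real classes. Take $D\in\Lambda$ of degree $d=h\cdot D\ge1$. The rational curves in $|D|$ through $d-1$ generic real points are nodal. The invariant $W_\Sigma(D)$ of \cite{Wel1} counts the real ones with the sign $(-1)^e$, where $e$ is the number of isolated real nodes.

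Suppose that $\R\Sigma$ carries a quadratic function $q_{\R\Sigma}$ as above, and put
$$\chi(D)=i^{\,q_{\R\Sigma}([\R D])-D^2},\qquad N(D)=-\chi(D)W_\Sigma(D).$$
Since $[\R D]\cdot[\R D']=D\cdot D'$ mod $2$, the map $\chi:\Lambda\to\{\pm1\}$ is a character. Consider the generating series
$$\F(v,u)=\sum_{d\ge1}\ \sum_{h\cdot D=d}N(D)\,e^{v\cdot D}\frac{u^{d-1}}{(d-1)!},\qquad v\in\Lambda\otimes\R.$$
A subscript $u$ denotes the derivative in $u$. A subscript $a\in\Pic(\Sigma)$ means that the term of class $D$ is multiplied by $a\cdot D$.

\begin{thm}[Solomon, Chen]\label{thm:wdvv}
If $\R\Sigma$ is connected, there is a series $\mathcal A(v,u)$ such that, for all $a,b\in\Lambda$,
$$(a\cdot b)\mathcal A=\F_{au}\F_{bu}-\F_{ab}\F_{uu}-\sum_\ell(a\cdot\ell)(b\cdot\ell)e^{2v\cdot\ell}\F_{\ell u}-\sum_c(a\cdot c)(b\cdot c)e^{2v\cdot c}.$$
Here $\ell$ runs over the $27$ complex lines and $c$ over the $27$ conic classes $h-\ell$.
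\end{thm}

This is the first relation of \cite[Theorem 1.1]{Che} with $l=1$, extended bilinearly. The series $\mathcal A$ collects the invariants with one pair of conjugate points. The passage from the signs of \cite{Che} to those of Welschinger is made in \cite{CZ1,CZ2}. The choice of $q_{\R\Sigma}$ does not affect the relation, since another choice multiplies $\chi$ by a character which is trivial on all classes $B+\overline B$.

\section{Rational curves in a pencil of hyperplane sections}\label{sec:pencil}

Let $X$ be a smooth cubic threefold and $\Pi=\{s_0=s_1=0\}$ a plane such that $E=X\cap\Pi$ is a smooth cubic curve. We write $\Sigma_t=X\cap\{s_1=ts_0\}$ for $t\in\CP^1$. Throughout this section, $\x=\{x_1,\dots,x_d\}$ consists of distinct points of $E$. A \emph{stable map through $\x$} is a genus $0$ stable map of degree $d$ to $X$ whose image contains $\x$.

\begin{lemma}[cf. \cite{Kol,Zah}]\label{lem:local}
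Let $f$ be a stable map through $\x$, with non-contracted components $C_j$. The preimage of $\Pi$ in $\bigsqcup C_j$ is reduced and maps bijectively onto $\x$. Each $C_j$ maps birationally onto a curve lying in a unique surface $\Sigma_t$.
\end{lemma}
\begin{proof}
Since $E$ has genus $1$, no $C_j$ maps into $\Pi$. So the preimage of $\Pi$ in $C_j$ has length at most $d_j=\deg f^*\OO(1)|_{C_j}$. These preimages cover the $d=\sum d_j$ points of $\x$, so all the bounds are attained. This gives the first assertion and the birationality. The two sections $s_0,s_1$ have $d_j$ common zeros on $C_j$, and are therefore proportional there.
\end{proof}

From now on we take $\Pi$ generic, so that the pencil is Lefschetz: a singular member has only one singular point, which is a node. Let $\B_e$ be the set of pairs $(t,D)$ with $\Sigma_t$ smooth and $D$ an effective class of degree $e$ on it. It is a finite unramified cover of an open subset of $\CP^1$. Restriction to $E$ gives a morphism
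$$\varphi:\B_e\longrightarrow\Pic_e(E).$$

\begin{prop}\label{prop:generic}
Suppose that $\x$ is generic in $E^d$. Then $[\x]$ is a regular value of $\varphi$, and every stable map through $\x$ is an immersion of $\CP^1$ into a smooth surface $\Sigma_t$, in a class $D$ with $\varphi(t,D)=[\x]$.
\end{prop}
\begin{proof}
A nodal cubic surface is rational, so the curves of degree at most $d$ on the singular members cut out finitely many classes on $E$. For generic $\x$, no non-empty subset of $\x$ has such a class, or a class which is a critical value of $\varphi$. Each subset then determines a finite set of parameters $t$. The classes of two disjoint subsets vary independently, so we may assume that their sets of parameters are disjoint.

By Lemma \ref{lem:local}, two non-contracted components of a stable map through $\x$ would cut out disjoint subsets of $\x$. They would lie in different members, and could thus meet neither on $E$ nor off $E$. Since the image is connected, there is only one component.

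It remains to exclude non-immersed curves. The normal sheaf in $\Sigma_t$ of such a curve has, modulo torsion, degree at most $d-3$. Hence for fixed $(t,D)$ these curves form a family of dimension at most $d-2$, see \cite[Section 3.B]{HM}. Letting $(t,D)$ vary, they cut out on $E$ a family of divisors of dimension at most $d-1$, which a generic $\x$ avoids.
\end{proof}

We fix such a configuration $\x$. The next two proofs follow the method of \cite{BG}.

\begin{prop}\label{prop:balanced}
Every stable map $f$ through $\x$ is balanced.
\end{prop}
\begin{proof}
We may assume that $f$ maps to $\Sigma_0$. Let $z_j$ be the preimage of $x_j$, and let $\N'\simeq\OO(d-2)$ be the normal bundle of $f$ in $\Sigma_0$. Since $H^1(\N'(-z_2-\dots-z_d))=0$, the map $f$ deforms to maps $f_t:\CP^1\to\Sigma_t$ through $x_2,\dots,x_d$. The last intersection point $x_1(t)$ with $E$ satisfies
$$[x_1(t)+x_2+\dots+x_d]=\varphi(t,D).$$
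Thus $x_1'(0)=\varphi'\ne0$, where tangent spaces are identified by translation.

Let $\xi\in H^0(\N)$ be the normal component of $\partial_tf_t$ at $t=0$. It vanishes at $z_2,\dots,z_d$. Its value at $z_1$ is the class of $x_1'(0)$, which is not zero because $f$ is transverse to $E$ in $\Sigma_0$. Differentiating $s_1\circ f_t=t\,s_0\circ f_t$ gives
\begin{equation}\label{equ:xi}
ds_1(\xi)=s_0\circ f,
\end{equation}
and the right-hand side has simple zeros at $z_1,\dots,z_d$ and no others. So $\xi$ has exactly $d-1$ zeros, all simple, and spans a subbundle $\OO(d-1)$. As $\deg\N=2d-2$, the quotient is also $\OO(d-1)$, and the extension splits.
\end{proof}

Suppose now that $X$, $\Pi$ and all the $x_j$ are real, and that $\R X$ and $\R E$ are connected. Orient $\R E$, hence the circles $\R\Pic_e(E)$, and orient the base $\RP^1$ of the real pencil. Each smooth real member inherits a quadratic function from $\s$, so the numbers $N(D)$ are defined on it.

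\begin{prop}\label{prop:sign}
There is a sign $\epsilon$ with the following property. For every real point $(t,D)$ of $\varphi^{-1}([\x])$, the curves of class $D$ in $\Sigma_t$ contribute $\epsilon\,\sgn(\varphi')\,N(D)$ to $W_d(X,\s)$.
\end{prop}
\begin{proof}
Keep the notation of the previous proof, with $f$ real. The subbundle $\N'\subset\OO(d-1)\otimes\C^2$ corresponds to a real map $\CP^1\to\CP^1$ of degree $1$. Hence $\R\N'$ makes one half turn relative to $\beta_0$, always in the same sense $\rho=\pm1$. So $q(\R\N')=q(\beta_0)+\rho$, and
$$\operatorname{sp}(f)=\rho\,i^{\,q(\R\N')-d}.$$

We read $\rho$ at $x_1$, taking for $\beta_0$ the band spanned by $\xi$. Near $x_1$, use coordinates $(a,s_0,s_1)$ on $\R X$, where $a$ restricts to a positive coordinate on $\R E$. The curve is parametrised by $s_0$. In the normal frame $(\partial_a,\partial_{s_1})$ we have $\R\N'=\R\partial_a$, and \eqref{equ:xi} gives
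$$\xi=(\varphi'+O(s_0))\,\partial_a+s_0\,\partial_{s_1}.$$
Therefore $\rho=\epsilon\,\sgn(\varphi')$, where $\epsilon$ depends only on the orientation of these coordinates. Any other real member is brought to $t=0$ by a rotation of $(s_0,s_1)$. This preserves the orientations of the coordinates and of $\RP^1$, so $\epsilon$ is the same for all curves.

Every stable map to $\Sigma_t$ of class $D$ through $x_2,\dots,x_d$ also passes through $x_1$, because $D|_E=[\x]$. All these maps are thus immersions of $\CP^1$, and so are transverse solutions of the problem on $\Sigma_t$. We may therefore move $x_2,\dots,x_d$ to generic points of $\R\Sigma_t$ without changing the sum of the numbers $i^{\,q(\R\N')-d}$. The curves then have $(D^2-d)/2+1$ nodes. If $e$ of them are real and isolated, \eqref{equ:quad} and the congruence $D^2=d$ mod $2$ give
$$i^{\,q(\R\N')-d}=i^{\,q_{\R\Sigma_t}([\R D])+D^2-2d+2}(-1)^e=-\chi(D)(-1)^e.$$
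These numbers add up to $N(D)$.
\end{proof}

Assume finally that every real member of the pencil is smooth. Fix one of them, $\Sigma$, with group of real classes $\Lambda$. The monodromy along $\RP^1$ has finite order $n$ on $\Lambda$. Transporting $D\in\Lambda$ for $n$ turns and restricting it to $E$ gives a loop in $\R\Pic(E)$. We call its degree divided by $n$ the \emph{winding number} $\nu(D)$. The map $\nu:\Lambda\to\Q$ is additive, and $\nu(h)=0$.

\begin{prop}\label{prop:winding}
Under these assumptions,
$$W_d(X,\s)=\pm\sum_{D\in\Lambda,\ h\cdot D=d}\nu(D)N(D).$$
\end{prop}
\begin{proof}
The real part of $\B_d$ is a finite cover of $\RP^1$, and $N(D)$ is constant on each of its circles. A circle which covers $\RP^1$ with degree $k$ contains $k$ classes of $\Lambda$. They have the same winding number, and $\varphi$ has degree $k\nu(D)$ on this circle. Now apply Proposition \ref{prop:sign}.
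\end{proof}

\section{Two kinds of real cubic threefolds}\label{sec:real}

\subsection{Cubics with a convex point}
A smooth point of $\R X\subset\RP^4$ is \emph{convex} if the second fundamental form is definite there.

\begin{prop}\label{prop:convex}
Let $X$ be a smooth real cubic threefold with a convex point. For every $d\ge1$, there is a non-empty open set of configurations in $(\R X)^d$ which lie on no real rational curve of degree $d$.
\end{prop}
\begin{proof}
In suitable affine coordinates $(y_1,y_2,y_3,z)$, the hypersurface $\R X$ is locally the graph of a strictly convex function $g(y)$ with minimum $g(0)=0$. For small $\delta>0$, the set $R=\{g(y)\le z\le2\delta\}$ is a convex body, bounded by a piece of $\R X$ and by a flat top. Choose a real plane $\Pi$ close to $\{z=\delta,\ y_3=0\}$ such that $E=X\cap\Pi$ is smooth. It misses the top and meets $\partial R$ along an oval $O$ of $\R E$. Take $x_1$ on $O$, and $x_2,\dots,x_d$ distinct on the other component of $\R E$.

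Let $H$ be a real hyperplane containing $\Pi$. The plane $\Pi$ cuts $H\cap R$ into two closed halves. The top meets $H$ in a convex set disjoint from $\Pi$, so one half misses it. The intersection of this half with $\R X$ is a compact region of $H\cap\R X$ whose frontier is $O$. Hence a loop in $H\cap\R X$ which is transverse to $\Pi$ in $H$ crosses $O$ an even number of times.

Suppose that a stable map through $\x$ has an image invariant under conjugation. By Lemma \ref{lem:local}, its unique component through $x_1$ is real, lies in such a hyperplane, and has a real branch crossing $O$ exactly once. This is impossible. By compactness of the space of stable maps, no configuration close to $\x$ lies on a real rational curve of degree $d$.
\end{proof}

\begin{prop}\label{prop:eight}
All deformation classes of smooth real cubic threefolds, except at most one, contain a cubic with a convex point.
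\end{prop}
\begin{proof}
We use the classical description of the walls between the classes, as in \cite{Kra1,FK2}. A smooth real canonical curve $\{f_2=f_3=0\}\subset\CP^3$ of genus $4$ defines a cubic with affine equation $f_2+f_3=0$, unique up to the connected group $PGL_5(\R)$. This cubic has one singular point, of type $A_1$ or $A_2$, and every real one-nodal cubic arises in this way.

Near such a cubic, the real discriminant is a smooth hypersurface or a cylinder over a cusp. Its complement has two local components, both adjacent to every nearby point of the discriminant. So the unordered pair of adjacent deformation classes is locally constant on the space of real canonical curves of genus $4$. This space has eight components \cite{Kra1}. We obtain a graph with nine vertices and eight edges. It is connected, because a generic path of real cubics meets the discriminant only at one-nodal cubics.

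\medskip
{\bf Claim 1:} if the quadric $\{f_2=0\}$ is an ellipsoid, both adjacent classes contain cubics with a convex point.

It suffices to find a convex point on $\{f=0\}$, where $f=f_2+f_3$. We may assume that $f_2$ has signature $(3,1)$. The Hessian $\mathcal H$ of $f$ at a point $p$ near the origin has the same signature. It is definite on $\ker df$ as soon as $\mathcal H^{-1}(df,df)<0$. Euler's identity gives $df=\mathcal Hp-df_3$, and then
$$\mathcal H^{-1}(df,df)=2f_2(p)+O(|p|^4).$$
Take $p=-\frac{f_2(y)}{f_3(y)}y$, where $f_2(y)<0$ and $y$ tends to a null vector of $f_2$ at which $f_3\ne0$. Then $f(p)=0$, and $f_2(p)=-f_3(p)$ is negative of exact order $|p|^3$. So $p$ is convex.

\medskip
{\bf Claim 2:} at least seven of the eight components contain a curve on an ellipsoid.

We exhibit seven topological types. Take three circles on the ellipsoid, bounding discs which overlap pairwise but have no common point. Their six nodes can be smoothed independently. One smoothing has five ovals, and changing it at $1,2,3,4$ suitable nodes gives curves with $4,3,2,1$ ovals. Such a smoothing is a dividing curve exactly when it respects some orientation of the three circles. The curve with five ovals is maximal, hence dividing. Reversing some of the circles affects $0$ or $4$ nodes, so the curve with three ovals is not dividing.

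A perturbation of three disjoint parallel circles has three ovals and is dividing, since the real planes through their axis meet it only at real points. A perturbation of three planes missing the ellipsoid gives a curve with no real point. This proves the claim.

\medskip
A class with no convex point is therefore a vertex met only by the remaining edge. Two such vertices would form a connected component of the graph, which is impossible.
\end{proof}

\subsection{Cubics close to the determinant}\label{sec:det}
The hyperplane $H_0=\{A_{11}=A_{22}\}$ consists of the matrices
$$A=\begin{pmatrix}r&z&y\\ z&r&x\\ y&x&-2r\end{pmatrix},\qquad\det A=2xyz-r(2r^2+x^2+y^2-2z^2).$$
At a singular point of the surface $S_0=X_0\cap H_0$, one finds $z^2=r^2\ne0$ and $4r^2+x^2+y^2=0$. Thus $S_0$ is smooth along $\R S_0$ and along the triangle $\{r=xyz=0\}$.

Let $m_0$ be the line $\{r=z=0\}$. The residual conic in the plane $\{z=cr\}$ is
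$$2(c^2-1)r^2+2cxy-x^2-y^2=0.$$
So the conic bundle defined by $m_0$ has three singular fibres: the pair of lines $\{r=xy=0\}$, and the two double lines $\{z=\pm r,\ x=\pm y\}$. We call these four lines \emph{vertical}. Summing over the real fibres, we see that $\R S_0$ has Euler characteristic $-1$.

Let $\Pi_0$ be the plane $\{z=0\}$ of $H_0$. It meets $X_0$ along $r(2r^2+x^2+y^2)=0$, a curve whose real part is the smooth circle $\R m_0$. Each vertical line meets $\Pi_0$ in a single point, which lies on $\R m_0$.

Let $R_\vartheta$ be conjugation by the rotation of angle $\vartheta$ about the third axis. It preserves $X_0$ and $\Pi_0$. As $\vartheta$ goes from $0$ to $\pi/2$, the hyperplane $R_\vartheta H_0$ runs once through the real pencil of hyperplanes containing $\Pi_0$, while each point of $\R m_0$ travels half way around that circle. In particular, $\R X_0$ is smooth and connected, and is transverse to all these hyperplanes. The map $R_{\pi/2}$ exchanges the two lines $\{r=xy=0\}$, and it exchanges the two double lines.\\

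Now let $X$ be a smooth real cubic close to $X_0$, and $\Pi$ a generic real plane close to $\Pi_0$. Then $\R X$ and $\R E$ are connected. A real member of the pencil has at most one singular point and no real one, so it is smooth. Proposition \ref{prop:winding} therefore applies.

Let $\Sigma$ be a real member close to $S_0$. Its real part has Euler characteristic $-1$. By the classification of real cubic surfaces, $\Sigma$ is the plane blown up at two real points and two conjugate pairs. Let $e_0$ be the class of a line, $e_1,e_2$ the real exceptional classes, and $(e_3,e_4)$, $(e_5,e_6)$ the conjugate ones. There are seven real lines on $\Sigma$. One of them, $m=e_0-e_1-e_2$, meets the other six, which form three pairs coplanar with $m$:
\begin{equation}\label{equ:pairs}
\{e_j,\ 2e_0-e_j-e_3-\dots-e_6\}\quad(j=1,2),\qquad\{e_0-e_3-e_4,\ e_0-e_5-e_6\}.
\end{equation}

The triangle $\{r=xyz=0\}$ deforms to a real triangle on $\Sigma$, and every real triangle contains $m$. The monodromy along the real pencil fixes $m$ and exchanges the deformations of the two lines $\{r=xy=0\}$. So $m$ is the deformation of $m_0$. The six lines \eqref{equ:pairs} are components of singular conics residual to $m$, so they are close to vertical lines. As we move along the pencil, they stay close to the images of these vertical lines under $R_\vartheta$.

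Put $\omega=h-3m$. Then $\omega\cdot h=0$, $\omega^2=-12$ and $\omega\cdot m=4$, while $\omega\cdot\ell=-2$ for every other line $\ell$ meeting $m$.

\begin{prop}\label{prop:det}
Up to sign, $\nu(D)=\frac14\,\omega\cdot D$ for all $D\in\Lambda$. Moreover, there is a spin structure $\s$ on $\R X$ for which $\chi(m)=-1$ and $\chi=1$ on the six other real lines.
\end{prop}
\begin{proof}
By the description above, each of the six lines has winding number $\frac12$ for a suitable orientation of $\R E$. Together with $h$ they span $\Lambda$. This gives the first assertion.

For any spin structure we have $\chi(e_3+e_4)=\chi(e_5+e_6)=-1$, since these divisors have square $-2$ and no real point. By \eqref{equ:pairs}, $\chi$ is then constant on each pair, and $\chi(m)$ is minus the product of the three values. The monodromy preserves $\chi$ and exchanges the two pairs close to the double lines. So these two pairs have the same value $c$. If $c'$ is the value on the remaining pair, then $\chi(m)=-c'$.

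The kernel of $A$ defines a real line bundle on $\R X_0\simeq\R X$. It is trivial on the double lines, where it is spanned by $(1,\mp1,0)$. It is non-trivial on $\{r=x=0\}$, where it is spanned by $(0,y,-z)$. Twisting $\s$ by its first Stiefel--Whitney class thus changes $c'$ and not $c$. Twisting by that of $\OO(1)$ changes both. So we can arrange $c=c'=1$.
\end{proof}

\begin{prop}\label{prop:three}
If $X$ is close enough to $X_0$, there is a non-empty open set of triples in $(\R X)^3$ which lie on no real rational cubic curve of $X$.
\end{prop}
\begin{proof}
An irreducible cubic curve on $\Sigma$ has class $h$ or $h+\alpha$, where $\alpha$ is a root. Up to sign, the real roots are
$$e_1-e_2,\qquad e_0-e_j-e_3-e_4,\qquad e_0-e_j-e_5-e_6,\qquad 2e_0-e_1-\dots-e_6,$$
with $j=1,2$. Each is the difference of two of the lines \eqref{equ:pairs}.

As $(X,\Pi)$ tends to $(X_0,\Pi_0)$, the invariant differential on $\R E$ tends to a multiple of the form $(x\,dy-y\,dx)/(x^2+y^2)$ on $\R m_0$. This form is preserved by $R_\vartheta$. Hence each class $\alpha|_E$ stays in an arbitrarily short arc as we move along the real pencil. So the real rational cubics in the real members cut out classes which miss an open arc of $\R\Pic_3(E)$.

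Choose $\x\subset\R E$ generic, with $[\x]$ in this arc. By Proposition \ref{prop:generic}, no stable map through $\x$ has an image invariant under conjugation. We conclude by compactness, as in Proposition \ref{prop:convex}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:formula}}\label{sec:proof}

We first evaluate the sum of Proposition \ref{prop:winding}, and then show that it does not vanish for $d\ne3$.

\begin{prop}\label{prop:series}
For $X$ and $\s$ as in Proposition \ref{prop:det}, one has $|W_d(X,\s)|=4|a_d|$.
\end{prop}
\begin{proof}
Let $F,G,K$ be the restrictions of $\F,\F_\omega,\F_{\omega\omega}$ to $v=0$, and put $P=F'$. By Propositions \ref{prop:winding} and \ref{prop:det},
$$W_d(X,\s)=\pm\tfrac14G^{(d-1)}(0).$$
So we must show that $G/16$ is the inverse function of $U$.

The classes contributing in degrees $1$ and $2$ are the seven real lines $\ell$ and the seven classes $h-\ell$, each with $W_\Sigma=1$. Since $h$ is the class of a real triangle, $\chi(h)=-1$. This gives
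$$F(0)=-5,\qquad P(0)=5,\qquad G(0)=G'(0)=16.$$

On the $27$ complex lines, $\omega$ takes the values $4,-2,1$ with multiplicities $1,10,16$. We have
$$\sum\ell=9h,\qquad\sum(\omega\cdot\ell)\ell=-6\omega,\qquad\sum(\omega\cdot\ell)^2\ell=24h.$$
Indeed, these sums are fixed by the stabiliser of $m$ in the Weyl group, so they lie in the span of $h$ and $\omega$, and it suffices to pair them with these two classes.

The subscript $h$ acts on $\F$ as $1+u\,\partial_u$. In particular, $\F_{hu}$ restricts to $M=2P+uP'$. At $v=0$, Theorem \ref{thm:wdvv} for the pairs $(h,\omega)$, $(h,h)$ and $(\omega,\omega)$ reads
\begin{align}
2(P+3)G'&=GP',\label{equ:a}\\
3\mathcal A&=M^2-(F+3uP+u^2P')P'-9M-108,\label{equ:b}\\
-12\mathcal A&=(G')^2-KP'-24M-72.\label{equ:c}
\end{align}
Differentiating the relation for $(h,\omega)$ in the direction $\omega$ before setting $v=0$ gives
\begin{equation}\label{equ:d}
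2(P+3)K'-KP'+2(G')^2-GG''=48M+288.
\end{equation}

Put $w=G/16=1+u+\cdots$. Equation \eqref{equ:a} integrates to $P+3=8w^2$. We take $w$ as the variable, so that
$$\theta=w\frac d{dw}=\frac{2(P+3)}{P'}\frac d{du}.$$
Define $k$ by $K=4k+(G')^2/P'=4k+16w'/w$. Eliminating $\mathcal A$ between \eqref{equ:b} and \eqref{equ:c} gives
$$k=(16w^2-27)\theta u+(uP-F)-15u.$$
Since $\theta(uP-F)=16w^2u$, it follows that
\begin{equation}\label{equ:e}
\theta k=16w^2(\theta+1)^2u-27\theta^2u-15\theta u.
\end{equation}
In \eqref{equ:d}, the contribution of $16w'/w$ cancels $2(G')^2-GG''$, and what remains is
\begin{equation}\label{equ:f}
(\theta-1)k=12(\theta+1)u.
\end{equation}
Applying $\theta$ to \eqref{equ:f} and substituting \eqref{equ:e}, we obtain
$$16w^2(\theta+1)^3u=(27\theta^3-3\theta)u.$$
At $w=1$ we have $u=0$, $\theta u=1$ and $k=-6$. Then \eqref{equ:f} gives $\theta k=6$, and \eqref{equ:e} gives $\theta^2u=1$. These are the initial conditions of \eqref{equ:ode}, so $u=U(w)$.
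\end{proof}

\begin{prop}\label{prop:arith}
The number $a_d$ is an integer divisible by $2^{\lfloor(d-1)/2\rfloor}$. For $d\ge2$,
$$a_d\equiv d^{\,d-2}+6(d+1)^{d-2}-3d^{\,d-1}\pmod 9.$$
In particular, $a_d\ne0$ for $d\ne3$.
\end{prop}
\begin{proof}
Put $p=16w^4-27w^2$. Written for the inverse function, \eqref{equ:ode} becomes
\begin{equation}\label{equ:inverse}
w'''=\frac{3(w'')^2}{w'}+\frac{(81w-96w^3)w'w''+(112w^2-24)(w')^3+16uw(w')^4}{p}.
\end{equation}
Let $\partial=d/du$ and $b=w''/2$. Let $\mathcal R\subset\Q[[u]]$ be the $\Z_{(2)}$-algebra generated by $u$, $w^{\pm1}$, $(w')^{\pm1}$, $b$ and $p^{-1}$. Its elements have their constant terms in $\Z_{(2)}$. By \eqref{equ:inverse}, it is stable under $\partial$, and $\partial b\equiv w'b/w$ modulo $2\mathcal R$. Modulo $2$, the operator $\partial^2$ is a derivation, and it kills $u$, $w$, $w'$ and $b$. Hence $\partial^2\mathcal R\subset2\mathcal R$, and so $a_d\in2^{\lfloor(d-1)/2\rfloor}\Z_{(2)}$. As $4a_d\in\Z$ by Proposition \ref{prop:series}, the first assertion follows.

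For the congruence we work in the ring of series $\sum c_ns^n/n!$ with $c_n\in\Z_{(3)}$. If $\eta$ belongs to this ring and has no constant term, then so does $\eta^n/n!$. Thus composition, and inversion of series $s+\cdots$, preserve this ring and its congruences.

Put $w=e^s$ and $V=e^sU$. Then \eqref{equ:ode} becomes
$$16e^{2s}V'''=27(\partial_s-1)^3V-3(V'-V),\qquad V(0)=0,\quad V'(0)=1,\quad V''(0)=3.$$
The leading coefficient $16e^{2s}-27$ is a unit, so $V$ belongs to our ring. We find first $V\equiv s$ mod $3$. Since $e^{-2s}\equiv e^s$ mod $3$, we then get $V'''\equiv3(s-1)e^s$ mod $9$. Therefore
$$V\equiv s+3\psi\pmod 9,\qquad\text{where }\psi=(s-1)e^s+1.$$
Let $T(u)$ be the inverse of $se^{-s}$. By Taylor's formula,
$$s(u)\equiv T-\frac{3\psi(T)}{1-T},\qquad w(u)\equiv e^T-\frac{3\psi(T)e^T}{1-T}\pmod 9.$$
By Lagrange inversion, the $n$-th derivative of $e^T$ at $0$ is $(n+1)^{n-1}$, and that of $g(T)/(1-T)$ is the $n$-th derivative of $g(s)e^{ns}$ at $0$. For $g=\psi e^s$, the latter equals $(n+1)^n-2(n+2)^{n-1}$. Taking $n=d-1$ gives the congruence.

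If $3$ does not divide $d$, then it does not divide $a_d$. If $3$ divides $d$ and $d\ge6$, then $a_d\equiv6$ mod $9$. Finally, $a_1=1$.
\end{proof}

\noindent{\bf\emph{Proof of Theorem \ref{thm:formula}.}}
Suppose that a deformation class with connected real part contains a cubic with a convex point. By Proposition \ref{prop:convex} and deformation invariance, all its invariants $W_d$ vanish.

By Proposition \ref{prop:series}, every smooth cubic close to $X_0$ has $W_1\ne0$ for some spin structure. So its class contains no cubic with a convex point. By Proposition \ref{prop:eight} there is at most one such class. Hence $\CC$ is well defined, and each of the eight other classes contains a cubic with a convex point. This proves the vanishing statement. The formula follows from Proposition \ref{prop:series}, by transporting $\s$ along a path in $\CC$.\hfill$\qed$\\

\noindent{\bf\emph{Proof of Theorem \ref{thm:main}.}}
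If $\mathcal D\ne\CC$, we have just seen that $\mathcal D$ contains a cubic with a convex point. So (1) fails for every $d$ by Proposition \ref{prop:convex}. If $\mathcal D=\CC$ and $d=3$, it fails by Proposition \ref{prop:three}.

If $X\in\CC$ and $d\ne3$, a regular configuration lies on at least $|W_d(X,\s)|=4|a_d|$ real rational curves of degree $d$. By Proposition \ref{prop:arith}, this number is at least $2^{\lfloor(d+3)/2\rfloor}$.\hfill$\qed$

\section{Numerical values and further remarks}\label{sec:comments}

Table \ref{tab} lists the first values given by Theorem \ref{thm:formula}.

\begin{table}[h]
$$\begin{array}{|c|r|r|r|r|r|r|r|r|}
\hline d&1&2&3&4&5&6&7&8\\
\hline a_d&1&1&0&-8&-40&24&2560&23296\\
\hline |W_d|&4&4&0&32&160&96&10240&93184\\
\hline\end{array}$$
\caption{Invariants of the class $\CC$}\label{tab}
\end{table}

Degree $3$ offers a check on the signs. The twelve real classes $h+\alpha$ have $N=1$, and $N(h)=4$. All thirteen classes are orthogonal to $\omega$. So $P'(0)=16$ and $G''(0)=0$, in agreement with the values obtained from Theorem \ref{thm:wdvv}.

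\medskip
The number of complex curves is at most $C^dd!$ for some constant $C$, see \cite{Zin}. In infinitely many degrees, the number of real curves has the same factorial growth.

\begin{prop}
One has $\limsup_{d\to\infty}(|a_d|/d!)^{1/d}>0$.
\end{prop}
\begin{proof}
Otherwise $w(u)$ is entire. The finite singular points of \eqref{equ:ode} are real, so $U$ continues along the ray $\zeta\in1+i\R_{\ge0}$, and $w(U(\zeta))=\zeta$ there. Infinity is a regular singular point, where every solution is $O(|\zeta|^{-1}\log^2|\zeta|)$ along this ray. Thus $U(\zeta)\to0$ while $w(U(\zeta))\to\infty$, which is absurd.
\end{proof}

We do not know whether a factorial lower bound holds in all large degrees.

\medskip
The group $SO_3(\R)$ acts transitively on $\R X_0$, with a stabiliser of order $8$. So the cubics of $\CC$ have a real part whose fundamental group has order $16$. It follows that $\CC$ is the exceptional class of \cite{Kra2,FK1}, the only one whose real part is not obtained from $\RP^3$ by adding handles or a sphere. Our proof characterises it as the only class in which no cubic has a convex point.

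For each of the other eight classes, the configurations with no real curve were found on some of its cubics. It would be interesting to know whether they exist on all of them.

\end{document}
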